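\documentclass[10pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm,fullpage}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Q}{\mathfrak{Q}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Heff}{H_{\mathrm{eff}}}
\newcommand{\Reff}{R_{\mathrm{eff}}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}
\title{\textbf{Exact criteria and sharp rates for the effective Hamiltonian in thin quantum waveguides}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We study the Dirichlet Laplacian in a bent and twisted tube of small width~$\eps$. Krej\v{c}i\v{r}\'ik and \v{S}ediv\'akov\'a proved its norm-resolvent convergence to the usual one-dimensional Hamiltonian when the curvature and the twisting velocity are bounded and uniformly continuous in the mean. They asked whether the continuity hypothesis can be dropped. We show that it cannot, even for analytic curves. Without it, the tube is described with the optimal error $O(\eps)$ by a different Schr\"odinger operator, whose potential is an explicit two-point correlation of curvature and twisting. This gives a necessary and sufficient condition for the usual limit and determines its error up to $O(\eps)$. The continuity hypothesis is necessary for tubes that are only bent or only twisted, but not in general. Finally, we extend the criterion to twisting velocities that are merely locally square-integrable, with no bound at infinity.
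\end{abstract}

\section{Introduction}

Let $\Gamma:I\to\R^3$ be a unit-speed curve of curvature $\kappa$, where $I$ is any open interval. Carry the planar set $\eps\omega$ along $\Gamma$, turning it by an angle $\theta$ with respect to a parallel frame, and call the resulting tube $\Omega_\eps$. Let $E_1$ be the lowest Dirichlet eigenvalue of $\omega$ and $\J_1$ the positive normalized eigenfunction. For regular data it is classical that
\begin{equation}\label{limit}
 -\Delta_D^{\Omega_\eps}-\eps^{-2}E_1\ \xrightarrow[\eps\to0]{}\ \Heff:=-\Delta_D^I+V_0,
 \qquad V_0:=-\frac{\kappa^2}{4}+C_\omega\dot\theta^2 .
\end{equation}
Here $C_\omega:=\|\partial_\alpha\J_1\|^2_{L^2(\omega)}$ and $\partial_\alpha:=t_2\partial_{t_1}-t_1\partial_{t_2}$. We determine when \eqref{limit} holds in the norm-resolvent sense, how fast it is, and what replaces it when it fails.

\subsection{Known results and the remaining questions}

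The limit goes back to Duclos and Exner \cite{DE}. The twisting term was found by Bouchitt\'e, Mascarenhas and Trabucho \cite{BMT} by $\Gamma$-convergence, and de Oliveira \cite{dO} extended their result to unbounded tubes.

The closest work to ours is that of Krej\v{c}i\v{r}\'ik and \v{S}ediv\'akov\'a \cite{KS}. They assume that $\kappa$ and $\dot\theta$ are bounded, and that the curvature vector and $\dot\theta$ have a uniform local $L^2$ modulus of continuity (their Assumption~2). They prove norm-resolvent convergence with an error linear in these moduli. Their rate is $\eps$ for Lipschitz data and $\eps^{1/3}$ for a curve made of circular arcs. Later work treats magnetic fields \cite{KR}, fibre bundles \cite{LT}, an abstract reduction scheme \cite{KRRS} and strips in higher dimensions \cite{KZ}. To our knowledge, it does not answer the following questions.
\begin{itemize}
\item[$\circ$] Can Assumption~2 of \cite{KS} be omitted? This is posed as an open problem in \cite[Secs.~2 and~6.2]{KS}.
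\item[$\circ$] What is the true rate of convergence for rough data?
\item[$\circ$] What happens if $\dot\theta$ is unbounded? This case is set aside in \cite[Sec.~6.2]{KS}. Spectra of such tubes at fixed width are studied in \cite{K}.
\end{itemize}

\subsection{The content of the paper}

Section~\ref{s.main} states the results, and Section~\ref{s.pre} introduces the quadratic forms. The key identity is derived in Section~\ref{s.cor}. Bounded twisting is treated in Section~\ref{s.nr} and unbounded twisting in Section~\ref{s.unb}. Section~\ref{s.con} contains the counterexamples and discusses optimality.

\section{The strategy and the main results}\label{s.main}

The proofs rest on three ideas.
\begin{enumerate}
\item[(I)] As in \cite{KS}, we use a parallel frame and work with quadratic forms. We do not mollify the curvature and never differentiate it.
\item[(II)] The potential $V_0$ presumes that the excited transverse modes follow the geometry instantly. In fact each mode relaxes over a length of order $\eps$. We solve for this response exactly and use it as a corrector, in the sense of homogenization theory.
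\item[(III)] For unbounded $\dot\theta$, we localize and apply a compactness argument of $\Gamma$-convergence type to translates of the tube.
\end{enumerate}

\begin{assumption}\label{ass}
The unit-speed curve $\Gamma$ belongs to $W^{2,\infty}_{\rm loc}(I;\R^3)$ and $\kappa\in L^\infty(I)$. The set $\omega\subset\R^2$ is bounded, open and connected, and $\theta\in W^{1,2}_{\rm loc}(I)$.
\end{assumption}

This assumption is in force throughout. Let $k=(k_1,k_2)$ be the curvature vector in the parallel frame, and put
\[
 \beta:=\dot\theta,\qquad \gamma:=\mathcal R^\theta k,\qquad
 \mathcal R^\theta:=\begin{pmatrix}\cos\theta&\sin\theta\\-\sin\theta&\cos\theta\end{pmatrix}.
\]
Thus $|\gamma|=\kappa$. We extend $k$, $\gamma$ and $\beta$ by zero outside $I$. The error in \eqref{limit} is
\begin{equation}\label{error}
 \E(\eps):=\big\|U(-\Delta_D^{\Omega_\eps}-\eps^{-2}E_1-i)^{-1}U^{-1}-(\Heff-i)^{-1}\oplus0^\perp\big\| .
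\end{equation}
Here $U$ is the unitary map onto $L^2(I\times\omega)$ used in \cite{KS} and recalled in Section~\ref{s.pre}. The space $L^2(I)$ is identified with $L^2(I)\otimes\J_1$, and $0^\perp$ is the zero operator on its complement.

Let $\{\J_n\}_{n\ge1}$ be a real orthonormal basis of Dirichlet eigenfunctions of $\omega$, with eigenvalues $E_n$. For $n\ge2$ set
\begin{gather*}
 m_n:=\sqrt{E_n-E_1},\qquad a_n:=m_n^{-1}\int_\omega\J_n\nabla\J_1\in\R^2,\qquad b_n:=\int_\omega\J_n\,\partial_\alpha\J_1,\\
 B_n:=b_n\beta,\qquad g_n:=a_n\cdot\gamma,\qquad w_n^\pm:=B_n\pm g_n,\qquad \ell_n:=\eps/m_n .
\end{gather*}
Sums over $n$ start at $n=2$. Lemma~\ref{l.sum} shows that $V_0=\sum_n w_n^+w_n^-$. The corrected potential is
\begin{equation}\label{Veps}
 V_\eps(s):=\sum_n w_n^+(s)\int_0^\infty e^{-r}\,w_n^-(s+\ell_n r)\,dr .
\end{equation}

In the next two theorems, $\eps\le\eps_0$, and the positive constants $\eps_0$ and $C$ depend only on $\omega$, $\|\kappa\|_\infty$ and $\|\beta\|_\infty$.

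\begin{theorem}\label{t.1}
If $\beta$ is bounded, then
\[
 \big\|U(-\Delta_D^{\Omega_\eps}-\eps^{-2}E_1-i)^{-1}U^{-1}-(-\Delta_D^I+V_\eps-i)^{-1}\oplus0^\perp\big\|\le C\eps .
\]
\end{theorem}

To compare $V_\eps$ with $V_0$, write $\delta_\eta f:=f(\cdot+\eta)-f$ and
\[
 \sigma_f(\delta):=\sup_{x\in\R,\,|\eta|\le\delta}\|\delta_\eta f\|_{L^2(x,x+1)},\qquad
 \hat\sigma_f(\delta):=\sup_{x\in\R,\,|\eta|\le\delta}\|\delta_\eta f\|_{L^1(x,x+1)} .
\]
We call $f$ \emph{tame} if $\sigma_f(\delta)\to0$ as $\delta\to0$. Assumption~2 of \cite{KS} says that $k$ and $\beta$ are tame. For bounded $\beta$ we have $\sigma_\gamma(\delta)=\sigma_k(\delta)+O(\delta)$, and likewise for $\hat\sigma$. For a bounded function $W$ put
\[
 [W]:=\big\|(1-\Delta_D^I)^{-1}W(1-\Delta_D^I)^{-1}\big\|,\qquad
 \langle W\rangle:=\sup_K\Big|\int_K W\Big|,
\]
where $K$ runs over the subintervals of $I$ of length at most one.

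\begin{theorem}\label{t.2}
Let $\beta$ be bounded.
\begin{itemize}
\item[(i)] We have $C^{-1}[V_\eps-V_0]-C\eps\le\E(\eps)\le C[V_\eps-V_0]+C\eps$. Moreover, $\E(\eps)\to0$ if and only if $\langle V_\eps-V_0\rangle\to0$.
\item[(ii)] We have
\[
 \E(\eps)\le C\Big(\eps+\sigma_\gamma(\eps)^2+\sigma_\beta(\eps)^2+\eps\int_\eps^1\sigma_\gamma(\delta)\sigma_\beta(\delta)\,\frac{d\delta}{\delta^2}\Big).
\]
\item[(iii)] If $\beta$ is tame, then $\E(\eps)\to0$ if and only if $\gamma$ is tame. If $\hat\sigma_\beta(\delta)\le L\delta$ for all $\delta$ (for instance if $\beta=0$), then
\[
 \E(\eps)\le C\big(\eps+\sigma_\gamma(\eps)^2\big),\qquad\text{and for $I=\R$ also}\qquad
 \E(\eps)\ge C^{-1}\sigma_\gamma(\eps)^2-C\eps ,
\]
where $C$ may depend on $L$. If $C_\omega>0$, the same statements hold with $\beta$ and $\gamma$ interchanged.
\end{itemize}
\end{theorem}

Thus the hypothesis of \cite{KS} cannot be omitted. Example~\ref{e.cancel} shows that it is nevertheless not necessary in general, so the criterion in (i) cannot be replaced by tameness.

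We now drop the bound on $\beta$. Then $\Heff$ is defined by its form on $\{u\in W_0^{1,2}(I):C_\omega\beta u\in L^2(I)\}$. A \emph{regular window} consists of a bounded open interval $J$ and a sequence $(s_j)$ with $s_j+J\subset I$ such that, for some constants $\theta^0_j$,
\[
 \theta(s_j+\cdot)-\theta^0_j\quad\text{converges uniformly on $J$ to a function in $W^{1,2}(J)$.}
\]
For an interval $K$, let $V^K_\eps$ be \eqref{Veps} with $\beta1_K$ and $\gamma1_K$ in place of $\beta$ and $\gamma$.

\begin{theorem}\label{t.3}
Suppose that $\omega$ is not rotationally invariant about the origin up to a null set. Then $\E(\eps)\to0$ if and only if, for every regular window and every open interval $K\Subset J$,
\begin{itemize}
\item[(a)] $\sup_j\int_{s_j+K}\beta^2<\infty$, and
\item[(b)] $(V_{\eps_j}^{s_j+K}-V_0)(s_j+\cdot)\to0$ as distributions on $K$, for every sequence $\eps_j\to0$.
\end{itemize}
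\end{theorem}

\begin{corollary}\label{c.4}
Let $\omega$ be as in Theorem~\ref{t.3}.
\begin{itemize}
\item[(i)] If $I$ is bounded, or if $\dot\theta$ tends to $+\infty$ or $-\infty$ at each infinite end of $I$, then $\E(\eps)\to0$.
\item[(ii)] If $k$ is tame, then $\E(\eps)\to0$ if and only if $\dot\theta(s_j+\cdot)$ converges in $L^2_{\rm loc}(J)$ for every regular window. This holds for every uniformly continuous $\dot\theta$, bounded or not.
\end{itemize}
\end{corollary}

If $\omega$ is a centred disc or annulus, the tube does not depend on $\theta$, and Theorem~\ref{t.2} applies with $\theta=0$.

\section{Preliminaries}\label{s.pre}

\subsection{The tube and the Hamiltonian}

By \cite[Prop.~3.1]{KS}, which extends \cite{Bi}, there is a locally Lipschitz orthonormal frame $\{T=\dot\Gamma,M_1,M_2\}$ with $\dot T=k_1M_1+k_2M_2$ and $\dot M_\mu=-k_\mu T$. The tube is the image of the open set
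\[
 \T:=\{(s,y)\in I\times\R^2:\ t:=\mathcal R^{\theta(s)}y\in\omega\}
\]
under $(s,y)\mapsto\Gamma(s)+\eps(y_1M_1+y_2M_2)$. The metric is $\mathrm{diag}(h^2,\eps^2,\eps^2)$, where $h=1-\eps k\cdot y=1-\eps\gamma\cdot t$. Hence $-\Delta_D^{\Omega_\eps}-\eps^{-2}E_1$ corresponds to the form
\begin{equation}\label{form}
 \int_\T\Big(h^{-1}|\partial_s\Psi|^2+\eps^{-2}h\big(|\nabla_y\Psi|^2-E_1|\Psi|^2\big)\Big)\,ds\,dy,
 \qquad\Psi\in W_0^{1,2}(\T),
\end{equation}
in $L^2(\T,h\,ds\,dy)$. If the tube overlaps itself, we take \eqref{form} as the definition of the operator.

We identify $\Psi(s,y)$ with $\psi(s,t)$. Then $U$ acts as $\Psi\mapsto h^{1/2}\psi$, and $\partial_s\Psi$ becomes $D\psi:=(\partial_s+\beta\partial_\alpha)\psi$. After extension by zero, $\Psi\in W^{1,2}(\R;L^2(\R^2))$. All forms are real, so we work with real functions. We write $(\cdot,\cdot)_\omega$ and $\|\cdot\|_\omega$ for transverse inner products and norms, and $\bar f:=(\J_1,f)_\omega$.

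For bounded $\beta$, the form domain is $W^{1,2}_0(I\times\omega)$. In general it contains $v\J_n$ whenever $v\in W_0^{1,2}(K)$, where $K\subset I$ is bounded and $\beta\in L^2(K)$. This follows by approximating $v$ and $\J_n$ by test functions.

\subsection{The transverse modes}

The second identity below is the Thomas--Reiche--Kuhn sum rule.

\begin{lemma}\label{l.sum}
We have $\sum_n b_n^2=C_\omega$ and $\sum_n(a_n\cdot\xi)^2=|\xi|^2/4$ for $\xi\in\R^2$. In particular, $c_n:=|a_n|+|b_n|$ is square-summable.
\end{lemma}
\begin{proof}
Both $\partial_\alpha\J_1$ and $\xi\cdot\nabla\J_1$ are orthogonal to $\J_1$, so the first identity is Parseval's. The function $\chi:=(\xi\cdot t)\J_1\in W_0^{1,2}(\omega)$ solves $(-\Delta-E_1)\chi=-2\xi\cdot\nabla\J_1$. Hence $m_n(\J_n,\chi)_\omega=-2a_n\cdot\xi$, and
$\sum_n(a_n\cdot\xi)^2=-\frac12(\chi,\xi\cdot\nabla\J_1)_\omega=|\xi|^2/4$.
\end{proof}

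We decompose a function in the form domain as
\[
 \psi=u\J_1+\psi^\perp,\qquad u=\bar\psi,\qquad \psi^\perp=\sum_n\ell_n\zeta_n\J_n,\qquad|\zeta|^2:=\sum_n\zeta_n^2 .
\]
Then $\eps^2|\zeta|^2=\|\nabla\psi^\perp\|_\omega^2-E_1\|\psi^\perp\|_\omega^2$, and for almost every $s$,
\begin{gather}
 \|\psi^\perp\|_\omega+\|\nabla\psi^\perp\|_\omega\le C\eps|\zeta|,\label{perp}\\
 D\psi=u'\J_1+\sum_n(\ell_n\zeta_n'+B_nu)\J_n+\beta\,\partial_\alpha\psi^\perp .\label{Dpsi}
\end{gather}
Fix $\lambda\ge1+\|\kappa\|_\infty^2$ and set
\[
 \mathfrak t_s[\psi]:=\eps^{-2}\int_\omega h\big(|\nabla\psi|^2-E_1\psi^2\big)\,dt+\lambda\|\psi\|^2_\omega .
\]

\begin{lemma}\label{l.trans}
For small $\eps$, with constants independent of $\theta$,
\[
 \mathfrak t_s[\psi]=|\zeta|^2+2u\sum_n g_n\zeta_n+\lambda u^2+O(\eps)|\zeta|^2,
 \qquad \mathfrak t_s[\psi]\ge\tfrac14|\zeta|^2+\|\psi\|_\omega^2 .
\]
\end{lemma}
\begin{proof}
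Let $\chi\in W_0^{1,2}(\omega)$. Testing the equation for $\J_1$ with $h\chi$ gives
\[
 \int_\omega h(\nabla\J_1\cdot\nabla\chi-E_1\J_1\chi)=\eps\,(\gamma\cdot\nabla\J_1,\chi)_\omega .
\]
The right side is $0$ for $\chi=\J_1$ and $\eps^2\sum_n g_n\zeta_n$ for $\chi=\psi^\perp$. In the term quadratic in $\psi^\perp$, use $h=1+O(\eps)$ and \eqref{perp}. This proves the expansion. The inequality follows from $2|u\sum_n g_n\zeta_n|\le\kappa|u||\zeta|\le\frac12(|\zeta|^2+\kappa^2u^2)$.
\end{proof}

\subsection{From forms to resolvents}

If $R$ is the inverse of the operator of a closed form $\mathfrak q\ge\|\cdot\|^2$, then
\begin{equation}\label{var}
 (f,Rf)=\max_\psi\big(2(f,\psi)-\mathfrak q[\psi]\big)=\max_{\psi\ne0}\frac{(f,\psi)^2}{\mathfrak q[\psi]} .
\end{equation}
Let $R_\eps$ and $\Reff$ be the inverses associated with
\[
 \Q_\eps[\psi]:=\int_I\big(\|D\psi\|_\omega^2+\mathfrak t_s[\psi]\big)ds
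 \ \text{ in }L^2(I\times\omega),\qquad
 \mathfrak q_{\rm eff}[u]:=\int_I\big(u'^2+(V_0+\lambda)u^2\big)ds .
\]
By Lemma~\ref{l.trans}, the form \eqref{form} plus $\lambda\int h\Psi^2$ equals $(1+O(\eps))\Q_\eps$. Since $h^{1/2}=1+O(\eps)$, the second formula in \eqref{var} gives
\begin{equation}\label{simple}
 \big\|U(-\Delta_D^{\Omega_\eps}-\eps^{-2}E_1+\lambda)^{-1}U^{-1}-R_\eps\big\|\le C\eps .
\end{equation}

Let $R_1,R_2$ be two of our resolvents, one-dimensional ones being extended by $0^\perp$. Let $\tilde R_1,\tilde R_2$ be the resolvents after a bounded function $P(s)$ is added to both operators. The resolvent identity gives
\begin{equation}\label{shift}
 \tilde R_1-\tilde R_2=(1-\tilde R_1P)(R_1-R_2)(1-P\tilde R_2).
\end{equation}
With constant $P$, this shows that resolvent differences at $i$ and at $-\lambda$ have comparable norms. By \eqref{simple}, it therefore suffices to study $R_\eps$.

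\section{The corrector strategy}\label{s.cor}

By \eqref{Dpsi} and Lemma~\ref{l.trans}, the leading contribution of the $n$th mode to $\Q_\eps$ is
\[
 \mathfrak s_n:=\|\ell_n\zeta_n'+B_nu\|^2+\|\zeta_n\|^2+2(g_nu,\zeta_n).
\]
We fix $n$ and omit it from the notation. Assume that $w^\pm$ are bounded or square-integrable, and define
\begin{gather*}
 F^\pm(s):=\int_0^\infty e^{-r}w^\pm(s\mp\ell r)\,dr,\qquad
 p:=\frac{F^-+F^+}2,\qquad z:=\frac{F^--F^+}2,\\
 S:=\tfrac14\big((F^-)^2-(F^+)^2\big)-\tfrac12F^+F^- .
\end{gather*}
Note that $V_\eps=\sum_n w_n^+F_n^-$. The function $z$ is the corrector.

\begin{lemma}\label{l.mode}
Let $u,\zeta\in W_0^{1,2}(I)$ and $\rho:=\zeta-zu$. Then
\[
 \mathfrak s=\int_I w^+F^-u^2+\|\ell\rho'\|^2+\|\rho\|^2+\mathfrak r,
 \qquad
 \mathfrak r:=\ell\int_I u'\Big(2z(\ell\zeta'+Bu)-\ell z^2u'-2p\rho-2Su\Big).
\]
\end{lemma}
\begin{proof}
We have $\ell(F^-)'=F^--w^-$ and $\ell(F^+)'=w^+-F^+$. Direct substitution gives
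\begin{equation}\label{ode}
 \ell p'=z+g,\qquad \ell z'=p-B,\qquad p^2+z^2+2gz=w^+F^-+\ell S' .
\end{equation}
The second equation yields $\ell\zeta'+Bu-\ell zu'=up+\ell\rho'$. Therefore $\mathfrak s$ equals the first two terms of $\mathfrak r$ plus
\begin{multline*}
 \|up+\ell\rho'\|^2+\|uz+\rho\|^2+2(gu,uz+\rho)\\
 =\int_I(p^2+z^2+2gz)u^2+\|\ell\rho'\|^2+\|\rho\|^2+2(up,\ell\rho')+2(u(z+g),\rho).
\end{multline*}
After an integration by parts, the first equation in \eqref{ode} reduces the last two terms to $-2\ell(u'p,\rho)$. The third equation and $\int S'u^2=-2\int Suu'$ finish the proof.
\end{proof}

\section{The norm-resolvent convergence}\label{s.nr}

In this section $\beta$ is bounded. Then $|w_n^\pm|,|F_n^\pm|\le Cc_n$, so $V_\eps$ is bounded uniformly in $\eps$. We choose $\lambda$ so large that also $V_\eps+\lambda\ge1$.

\subsection{Proof of Theorem~\ref{t.1}}

The form domain corresponds exactly to the sequences $(u,\zeta_2,\zeta_3,\dots)$ in $W_0^{1,2}(I)$ for which
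\[
 \mathcal N^2:=\|u\|^2_{W^{1,2}}+\sum_n\big(\|\ell_n\zeta_n'\|^2+\|\zeta_n\|^2\big)<\infty .
\]
By \eqref{perp}, \eqref{Dpsi} and Lemma~\ref{l.trans},
\[
 \Q_\eps[\psi]=\|u'\|^2+\lambda\|u\|^2+\sum_n\mathfrak s_n+O(\eps)\mathcal N^2 .
\]
By \eqref{ode}, $|z_n|+|\ell_nz_n'|\le Cc_n$. Hence the substitution $\zeta_n=z_nu+\rho_n$ is a bijection of this space of sequences, and $\mathcal N^2$ is comparable, uniformly in $\eps$, to
\[
 \mathfrak p:=\int_I\big(u'^2+(V_\eps+\lambda)u^2\big)+\sum_n\big(\|\ell_n\rho_n'\|^2+\|\rho_n\|^2\big).
\]
The remainders in Lemma~\ref{l.mode} satisfy
\[
 |\mathfrak r_n|\le C\eps\|u'\|\big(c_n\|\ell_n\zeta_n'\|+c_n\|\rho_n\|+c_n^2\|u\|_{W^{1,2}}\big),
\]
so their sum is $O(\eps)\mathcal N^2$. Thus $\Q_\eps[\psi]=(1+O(\eps))\mathfrak p$. Moreover, $(f,\psi)=(\bar f,u)+O(\eps)\|f\|\mathfrak p^{1/2}$ by \eqref{perp}. The quotient $(\bar f,u)^2/\mathfrak p$ is largest when all $\rho_n$ vanish. Hence \eqref{var} gives
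\[
 (f,R_\eps f)=\big(\bar f,(-\Delta_D^I+V_\eps+\lambda)^{-1}\bar f\big)+O(\eps)\|f\|^2 .
\]
The operators are self-adjoint, so this is a norm estimate. The theorem follows from \eqref{simple} and \eqref{shift}. \qed

\subsection{Proof of Theorem~\ref{t.2}}

\emph{Part (i).} Put $W_\eps:=V_\eps-V_0$. The difference of the two one-dimensional resolvents is
$-(-\Delta_D^I+V_\eps+\lambda)^{-1}W_\eps\Reff$. For $V=V_\eps$ and $V=V_0$, the operator $(1-\Delta_D^I)(-\Delta_D^I+V+\lambda)^{-1}$ and its inverse are uniformly bounded. The norm of the difference is therefore comparable to $[W_\eps]$, and Theorem~\ref{t.1} gives the two-sided estimate.

The criterion follows from an argument modelled on Borisov's characterization of norm-resolvent convergence by multiplier norms and local mean values \cite{Bo}. We have
\[
 [W]=\sup\Big\{\Big|\int_I Wuv\Big|:\ u,v\in W^{2,2}(I)\cap W_0^{1,2}(I),\ \|u-u''\|,\|v-v''\|\le1\Big\}.
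\]
For such $u,v$, the function $\phi:=uv$, extended by zero, is bounded in $W^{2,1}(\R)$. Integration by parts on unit intervals gives $[W]\le C\langle W\rangle$. Conversely, take for $u=v$ a cut-off supported in $K$ that equals $1$ outside a set of measure $2\delta$. This gives $\langle W\rangle\le C\delta^{-4}[W]+2\delta\|W\|_\infty$ for $0<\delta<1$. So for uniformly bounded functions, $[W]\to0$ if and only if $\langle W\rangle\to0$.

\smallskip
\emph{Part (ii).} Put $X_\eta:=\gamma\,\delta_\eta\beta-\beta\,\delta_\eta\gamma$. The identity $2f\delta_\eta f=\delta_\eta(f^2)-(\delta_\eta f)^2$ gives
\begin{equation}\label{split}
 W_\eps=\sum_n\int_0^\infty e^{-r}\Big(\tfrac12(\delta_\eta g_n)^2-\tfrac12(\delta_\eta B_n)^2+b_na_n\cdot X_\eta+\tfrac12\delta_\eta(B_n^2-g_n^2)\Big)\Big|_{\eta=\ell_nr}dr .
\end{equation}
Call the four contributions $W^{\rm b}$, $-W^{\rm t}$, $W^{\rm m}$ and $W^{\rm r}$. We test them against $\phi$ with $\|\phi\|_{W^{2,1}(\R)}\le1$. We use
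\[
 \sigma_f(r\delta)\le(1+r)\sigma_f(\delta),\qquad \hat\sigma_f(r\delta)\le(1+r)\hat\sigma_f(\delta),\qquad
 \int|G\phi|\le C\sup_x\|G\|_{L^1(x,x+1)} .
\]
Moving $\delta_\eta$ onto $\phi$ in the last contribution, we obtain
\begin{equation}\label{easy}
 [W^{\rm b}]\le C\sigma_\gamma(\eps)^2,\qquad[W^{\rm t}]\le C\sigma_\beta(\eps)^2,\qquad[W^{\rm r}]\le C\eps .
\end{equation}

For $W^{\rm m}$ we use a dyadic iteration, as in Marchaud's inequality. Since $X_\eta(s)=\gamma(s)\beta(s+\eta)-\beta(s)\gamma(s+\eta)$,
\[
 X_\eta(s)+X_\eta(s+\eta)-X_{2\eta}(s)=\delta_\eta\gamma(s)\,\delta_\eta\beta(s+\eta)-\delta_\eta\beta(s)\,\delta_\eta\gamma(s+\eta).
\]
Let $Y(\eta):=\int X_\eta(s)\phi(s+\eta/2)\,ds$. Multiply the identity by $\phi(s+\eta)$ and integrate. Because $\|\phi+\phi(\cdot+\eta)-2\phi(\cdot+\eta/2)\|_{L^1}\le\eta^2$, we get
\[
 |Y(\eta)|\le\tfrac12|Y(2\eta)|+C\eta^2+C\sigma_\gamma(\eta)\sigma_\beta(\eta).
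\]
Iterate until $2^j\eta\ge1$, and use $|Y|\le C$ and $|Y(\eta)-\int X_\eta\phi|\le C\eta$. The result is
\[
 \Big|\int X_\eta\phi\Big|\le C\Theta(\eta),\qquad
 \Theta(\eta):=\eta+\eta\int_\eta^\infty\sigma_\gamma\sigma_\beta\,\frac{d\delta}{\delta^2}.
\]
The function $\Theta$ is increasing and $\Theta(\eta)/\eta$ is non-increasing, so $\Theta(r\eps)\le(1+r)\Theta(\eps)$. Hence $[W^{\rm m}]\le C\Theta(\eps)$. Together with \eqref{easy} and (i), this proves (ii).

\smallskip
\emph{Part (iii).} Since $\int\phi\beta\,\delta_\eta\gamma=\int\gamma\,\delta_{-\eta}(\phi\beta)$, we also have $|\int X_\eta\phi|\le C(\eta+\hat\sigma_\beta(\eta))$. Using $\sigma_\beta^2\le C\hat\sigma_\beta\le C\sigma_\beta$, we find
\begin{equation}\label{onlyb}
 [W_\eps-W^{\rm b}]\le C\big(\eps+\hat\sigma_\beta(\eps)\big).
\end{equation}
With \eqref{easy} and (i), this gives the upper bound and the sufficiency of tameness.

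By Lemma~\ref{l.sum}, two of the vectors $a_n$ are linearly independent. Keeping only these two terms gives
\[
 W^{\rm b}(s)\ge\frac c\eps\int_0^{2\eps}|\delta_\xi\gamma(s)|^2\,d\xi
\]
with $c>0$. For $0\le\eta\le\eps$, average the identity $\delta_\eta\gamma(s)=\delta_{\eta+\xi}\gamma(s)-\delta_\xi\gamma(s+\eta)$ over $\xi\in(0,\eps)$. It follows that $|\delta_\eta\gamma(s)|^2\le C(W^{\rm b}(s)+W^{\rm b}(s+\eta))$. The points $s$ for which exactly one of $s$ and $s+\eta$ lies in $I$ form a set of measure at most $2\eps$. Therefore
\[
 \sigma_\gamma(\eps)^2\le C\langle W^{\rm b}\rangle+C\eps .
\]
If $\beta$ is tame and $\E(\eps)\to0$, then $[W^{\rm b}]\to0$ by (i) and \eqref{onlyb}. Thus $\langle W^{\rm b}\rangle\to0$, and $\gamma$ is tame. If $I=\R$, testing $W^{\rm b}\ge0$ with translates of a fixed bump function gives $\langle W^{\rm b}\rangle\le C[W^{\rm b}]$, which proves the lower bound. If $C_\omega>0$, some $b_n$ is non-zero, and the same argument applies to $W^{\rm t}$. \qed

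\section{Unbounded twisting}\label{s.unb}

Here $\omega$ is as in Theorem~\ref{t.3}. Then $C_\omega>0$, since otherwise $\J_1$ would be radial and $\omega=\{\J_1>0\}$ would be invariant up to a null set. We put $e(s):=\J_1\circ\mathcal R^{\theta(s)}\in L^2(\R^2)$.

For an open interval $K\subset I$, let $R_\eps^K$ and $\Reff^K$ be the inverses defined with $K$ in place of $I$. Put $\E_K(\eps):=\|R^K_\eps-\Reff^K\oplus0^\perp\|$. By \eqref{simple} and \eqref{shift}, $\E\to0$ if and only if $\E_I\to0$.

\subsection{Localization}

Both $\Q_\eps$ and $\mathfrak q_{\rm eff}$ have the shape $\int(\|\Psi'(s)\|^2+\mathfrak t_s[\Psi(s)])\,ds$, with a quadratic form $\mathfrak t_s\ge\|\cdot\|^2$. The arguments of this subsection apply to either.

For $\eta>0$ define the \emph{truncation}
\[
 \Psi^\eta:=(1-\eta/\nu)_+\Psi,\qquad \nu(s):=\|\Psi(s)\|,\qquad \nu\in W^{1,2}(\R).
\]
The map $x\mapsto(1-\eta/\|x\|)_+x$ is $1$-Lipschitz on any Hilbert space. So truncation does not increase the form, and $\|\Psi^\eta(s)-\Psi(s)\|\le\eta$. If $\nu\le\eta$ at the ends of a bounded interval $K$, then $1_K\Psi^\eta$ lies in the form domain over $K$. Indeed, it is the product of $\Psi$ and a function in $W^{1,2}_0(K)$.

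\begin{lemma}\label{l.loc}
We have $\E_I(\eps)\to0$ if and only if $\sup_{|K|\le L}\E_K(\eps)\to0$ for every $L$.
\end{lemma}
\begin{proof}
Let $R$ stand for $R_\eps$ or $\Reff$, let $\mathfrak q$ be its form, and let $\|f\|\le1$.

We first use the IMS localization formula. For $L\ge1$, take smooth $\phi_i$ supported in intervals of length $L$, with $\sum\phi_i^2=1$ and $\sum\phi_i'^2\le CL^{-2}$. Let $K_i$ be the intersections of these intervals with $I$, and put $\Sigma:=\sum_i(\phi_if,R^{K_i}\phi_if)\le1$. Since $\sum_i\mathfrak q[\phi_i\Psi]\le\mathfrak q[\Psi]+CL^{-2}\|\Psi\|^2$, formula \eqref{var} gives $(f,Rf)\le\Sigma+CL^{-2}$. For $\Psi:=\sum_i\phi_iR^{K_i}\phi_if$ we have $(f,\Psi)=\Sigma$. The Cauchy--Schwarz inequality at each $s$ gives $\mathfrak q[\Psi]\le(1+C/L)\Sigma$. Hence $(f,Rf)\ge\Sigma-C/L$, and so
\[
 \E_I\le\sup_{|K|\le L}\E_K+C/L .
\]

Conversely, let $\tilde R$ be the inverse after adding the potential $N1_{I\setminus K}$. Let $f$ be supported over $K$ and $\Psi:=\tilde Rf$. Then $\|\nu'\|\le1$ and $\|\nu\|_{L^2(\R\setminus K)}\le N^{-1/2}$, so $\nu\le\eta:=2N^{-1/4}$ outside $K$. Using $\Psi^\eta$ in \eqref{var} gives
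$0\le(f,\tilde Rf)-(f,R^Kf)\le2\eta|K|^{1/2}$. By \eqref{shift},
\[
 \E_K\le(1+N)^2\E_I+C|K|^{1/2}N^{-1/4}.
\]
Let $\eps\to0$ and then $N\to\infty$.
\end{proof}

\subsection{Square-integrable twisting on a bounded interval}

\begin{proposition}\label{p.L2}
Let $K$ be a bounded open interval, $K_j:=s_j+K\subset I$, $\sup_j\|\beta\|_{L^2(K_j)}<\infty$ and $\eps_j\to0$. Put
$\mathfrak a_j[u]:=\int_{K_j}(u'^2+(V_{\eps_j}^{K_j}+\lambda)u^2)$.
\begin{itemize}
\item[(i)] Let $\psi_j$ lie in the form domain over $K_j$, with $\Q_{\eps_j}[\psi_j]$ bounded. Then $\bar\psi_j$ is bounded in $W_0^{1,2}(K_j)$, and $\mathfrak a_j[\bar\psi_j]\le\Q_{\eps_j}[\psi_j]+o(1)$.
\item[(ii)] Let $u_j$ be bounded in $W_0^{1,2}(K_j)$. Then there are $\psi_j$ in the form domain over $K_j$ with $\bar\psi_j=u_j$ and $\Q_{\eps_j}[\psi_j]\le\mathfrak a_j[u_j]+o(1)$.
\end{itemize}
\end{proposition}
\begin{proof}
We omit $j$ and cut $\beta$ and $\gamma$ off outside $K_j$. Then
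\[
 \|F_n^\pm\|_{L^2}\le\|w_n^\pm\|_{L^2}\le Cc_n,\qquad\|F_n^\pm\|_{L^\infty}\le Cc_n\ell_n^{-1/2}.
\]
Hence $\|w_n^+F_n^-\|_{L^1}\le Cc_n^2$. Moreover, for fixed $n$ we have $\mathfrak r_n=O(\eps^{1/2})$ whenever $\|u\|_{W^{1,2}}$, $\|\ell_n\zeta_n'\|$ and $\|\zeta_n\|$ are bounded.

(i) The function $\nu=\|\psi\|_\omega$ is bounded in $W_0^{1,2}$, and so in $L^\infty$. We have
$(\J_n,\psi)_\omega'=(\J_n,D\psi)_\omega+\beta(\partial_\alpha\J_n,\psi)_\omega$.
Thus $u$ and each $\ell_n\zeta_n$ are bounded in $W_0^{1,2}$. The function $\|\psi^\perp\|_\omega^2=\nu^2-u^2$ is then bounded in $W^{1,2}$. Its integral is $O(\eps^2)$ by Lemma~\ref{l.trans} and \eqref{perp}, so it tends to zero uniformly. Consequently, for each $n\ge1$,
\[
 \beta(\J_n,\partial_\alpha\psi^\perp)_\omega=-\beta(\partial_\alpha\J_n,\psi^\perp)_\omega\to0\quad\text{in }L^2 .
\]
Keep only the components $n\le N$ of \eqref{Dpsi}, and use $\zeta_n^2+2g_nu\zeta_n\ge-g_n^2u^2$ for $n>N$. Lemmas~\ref{l.trans} and~\ref{l.mode} give
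\[
 \Q_\eps[\psi]\ge\|u'\|^2+\lambda\|u\|^2+\sum_{n\le N}\mathfrak s_n-C\sum_{n>N}c_n^2-o(1)
 \ge\mathfrak a[u]-C\sum_{n>N}c_n^2-o(1).
\]
Now let $N\to\infty$.

(ii) Take $\zeta_n:=z_nu$ for $n\le N$ and $\zeta_n:=0$ for $n>N$. Then $\|\ell_n\zeta_n'\|$ is bounded by \eqref{ode}, and $\|\beta\partial_\alpha\psi^\perp\|\le C_N\eps^{1/2}$. The same lemmas give $\Q_\eps[\psi]\le\mathfrak a[u]+C\sum_{n>N}c_n^2+o(1)$. Let $N=N_j$ tend to infinity sufficiently slowly.
\end{proof}

\subsection{Bounded energy forces a regular window}

\begin{lemma}\label{l.rigid}
Let $\eps_j\to0$ and $\Q_{\eps_j}[\psi_j]\le1$. Suppose that $\|\psi_j(s)\|_\omega\ge c>0$ on $s_j+\overline J$, where $J$ is a bounded open interval. Then $J$ and a subsequence of $(s_j)$ form a regular window.
\end{lemma}
\begin{proof}
Translate by $s_j$, and mark translated objects with the index $j$. Let
\[
 \varpi(\alpha)^2:=\int_{\{t\in\omega:\ \mathcal R^\alpha t\notin\omega\}}\J_1^2 .
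\]
The zeros of $\varpi$ are the angles that preserve $\omega$ up to a null set. They form a proper closed subgroup of $\R$. So $\varpi(\pm\alpha)>0$ for all small $\alpha>0$.

For all $s,s'\in J$, the function $\Psi_j(s')$ vanishes outside $\mathcal R^{-\theta_j(s')}\omega$, and $\|\Psi_j(s)-\Psi_j(s')\|\le|s-s'|^{1/2}$. Restricting $\Psi_j(s)$ to the complement of that set gives
\[
 |u_j(s)|\,\varpi\big(\theta_j(s')-\theta_j(s)\big)\le|s-s'|^{1/2}+\|\psi_j^\perp(s)\|_\omega .
\]
Given a small $\alpha>0$, choose $\delta<|J|$ with $\delta^{1/2}<\frac c2\min\varpi(\pm\alpha)$. Since $\|\psi_j^\perp\|=O(\eps_j)$, every subinterval of length $\delta$ contains a point $s$ with $\|\psi_j^\perp(s)\|_\omega\le C\eps_j\delta^{-1/2}$. For large $j$, the continuous function $\theta_j-\theta_j(s)$ therefore omits the values $\pm\alpha$ on that subinterval. So $(\theta_j)$ is equicontinuous. After subtracting multiples of $2\pi$, a subsequence converges uniformly to some $\theta_\infty$. We may also assume that $\nu_j:=\|\psi_j\|_\omega$ converges uniformly to $\nu\in W^{1,2}(J)$, with $\nu\ge c$.

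The functions $|\Psi_j|$ are bounded in $W^{1,2}(J;L^2(\R^2))$, and $\||\Psi_j|-\nu_je_j\|\le2\|\psi_j^\perp\|\to0$. Hence $\nu e_\infty$, and with it $e_\infty$, belongs to $W^{1,2}(J;L^2(\R^2))$. Finally, $\|\J_1\circ\mathcal R^\alpha-\J_1\|\sim C_\omega^{1/2}|\alpha|$ as $\alpha\to0$. Thus $|\theta_\infty(s)-\theta_\infty(s')|\le C\|e_\infty(s)-e_\infty(s')\|$ for nearby $s,s'$, and $\theta_\infty\in W^{1,2}(J)$.
\end{proof}

\subsection{Proof of Theorem~\ref{t.3}}

\emph{Sufficiency.} Assume (a) and (b), and suppose that convergence fails. By Lemma~\ref{l.loc}, there are $\eps_j\to0$, intervals $I_j=s_j+(0,L_j)\subset I$ with $L_j\le L$, and unit vectors $f_j$ such that
\[
 A_j:=(f_j,R^{I_j}_{\eps_j}f_j)\quad\text{and}\quad A_j':=(\bar f_j,\Reff^{I_j}\bar f_j)
 \quad\text{satisfy}\quad|A_j-A_j'|\ge c>0 .
\]
Translate by $s_j$ and fix $\eta$ with $0<2\eta L^{1/2}<c$. We pass to subsequences freely.

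Let $\psi_j:=R_{\eps_j}^{I_j}f_j$. The functions $\nu_j=\|\psi_j\|_\omega$ converge uniformly to some $\nu\in W_0^{1,2}(0,L)$. Cover $\{\nu\ge\eta/2\}$ by finitely many disjoint open intervals $K\Subset\{\nu>0\}$. By Lemma~\ref{l.rigid}, each $K$ is compactly contained in a regular window. For large $j$, the truncation $\psi_j^\eta$ is supported over the union of these intervals.

By (a), Proposition~\ref{p.L2} applies on each $K$. By (b), we may replace $\mathfrak a_j$ there by $\mathfrak q_{\rm eff}$ with an error $o(1)$. Indeed, the difference of the potentials is bounded in $L^1(K)$, and bounded subsets of $W_0^{1,2}(K)$ are precompact in $C_0(K)$. With $v_j:=(\J_1,\psi_j^\eta)_\omega$, part (i) of the proposition gives
\[
 A_j-2\eta L^{1/2}\le2(f_j,\psi_j^\eta)-\Q_{\eps_j}[\psi_j^\eta]
 \le2(\bar f_j,v_j)-\mathfrak q_{\rm eff}[v_j]+o(1)\le A_j'+o(1).
\]

For the opposite inequality, let $u_j:=\Reff^{I_j}\bar f_j$, and let $\nu$ be the uniform limit of $|u_j|$. Since $C_\omega\int\beta_j^2u_j^2\le1$, the functions $\beta_j$ are bounded in $L^2(J)$ for each interval $J\Subset\{\nu>0\}$. So these intervals again give regular windows. Truncating $u_j$ and using part (ii) of the proposition, we get $A_j'-2\eta L^{1/2}\le A_j+o(1)$. The two inequalities contradict $|A_j-A_j'|\ge c$.

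\smallskip
\emph{Necessity of (a).} Suppose that $\E\to0$ but $\int_K\beta_j^2\to\infty$ along a regular window. Passing to a subsequence, we may assume that $\theta_j\to\theta_\infty$ uniformly modulo $2\pi$. Let $\T_\infty$ be the domain over $J$ defined by $\theta_\infty$. Take $v\in C_0^\infty(J)$ with $v=1$ on $K$, and put $\Phi:=ve_\infty\in W_0^{1,2}(\T_\infty)$.

Evaluate at $\Phi$ the integral defining $\Q_\eps$, with the curvature $k_j$. By Lemma~\ref{l.trans}, its value is $A:=\|\partial_s\Phi\|^2+\lambda\|\Phi\|^2$ for all $\eps$ and $j$. For fixed $\eps$, this integral is continuous in the $W^{1,2}$ norm, uniformly in $j$. So there is $\Phi_\eps\in C_0^\infty(\T_\infty)$ with $\|\Phi_\eps-\Phi\|\le\eps$ at which it is at most $A+1$ for all $j$. The support of $\Phi_\eps$ lies in $\T_j$ for large $j$. Choose $\eps_j\to0$ so slowly that $\Phi_{\eps_j}\in C_0^\infty(\T_j)$.

Fix $\delta<\min\{|K|,(A+1)^{-1}\}$. There are intervals $K_j'\subset K$ of length $\delta$ with $\int_{K_j'}\beta_j^2\to\infty$. Let $f_j:=\delta^{-1}1_{K'_j}e_j$. Then $(f_j,\Phi_{\eps_j})\to1$, so $\liminf(f_j,R_{\eps_j}f_j)\ge(A+1)^{-1}$ by \eqref{var}. On the other hand, $\mathfrak q_{\rm eff}[u]\le1$ implies
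\[
 \max_{K_j'}|u|\le\delta^{1/2}+\Big(C_\omega\int_{K_j'}\beta_j^2\Big)^{-1/2}.
\]
Hence $\limsup(\bar f_j,\Reff\bar f_j)\le\delta$. Since $\|f_j\|$ is constant, this contradicts $\E_I(\eps_j)\to0$.

\smallskip
\emph{Necessity of (b).} By (a), both potentials in (b) are bounded in $L^1(K)$. Along a subsequence they converge weakly to finite measures $\mu$ and $\mu_0$ on $K$. The form
\[
 \mathfrak a_\mu[u]:=\|u'\|^2+\lambda\|u\|^2+\int u^2\,d\mu
\]
is closed on $W_0^{1,2}(K)$, and $\mathfrak a_\mu\ge\|\cdot\|^2$ by Proposition~\ref{p.L2}(ii). For $f\in L^2(K)$ we have, in translated variables,
\[
 (f\J_1,R_{\eps_j}^{K_j}f\J_1)\to\max_u\big(2(f,u)-\mathfrak a_\mu[u]\big).
\]
The lower bound follows from part (ii) of the proposition with $u$ fixed. The upper bound follows from part (i), applied to the maximizers in \eqref{var}, and weak lower semicontinuity. In the same way, $(f,\Reff^{K_j}f)$ converges to the corresponding maximum for $\mu_0$. By Lemma~\ref{l.loc}, the two limits agree. So $\mathfrak a_\mu$ and $\mathfrak a_{\mu_0}$ have the same resolvent, and $\mu=\mu_0$. \qed

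\subsection{Proof of Corollary~\ref{c.4}}

The averaging operator $w\mapsto\int_0^\infty e^{-r}(1_Kw)(\cdot+\ell r)\,dr$ is a compact contraction on $L^2(K)$. It tends strongly to the identity as $\ell\to0$. Hence (a) and (b) hold whenever $(\beta_j)$ and $(\gamma_j)$ are precompact in $L^2(K)$.

In case (i), the sequence $(s_j)$ of a regular window is bounded, because $\int_K\beta_j$ is bounded. So the intervals $s_j+K$ stay in a compact subset of $I$, and precompactness follows from the continuity of translations.

In case (ii), $(\gamma_j)$ is precompact by the Kolmogorov--Riesz theorem and the uniform convergence of the angles. This proves sufficiency. For necessity, (a) gives $\beta_j\rightharpoonup\beta_\infty:=\dot\theta_\infty$ in $L^2(K)$, and along a subsequence $\gamma_j\to\gamma_\infty$. By compactness of the averaging operators, we can choose $\eps_j\to0$ so slowly that $F^-_{n,j}\to b_n\beta_\infty-a_n\cdot\gamma_\infty$ in $L^2(K)$ for every $n$. The corrected potentials then converge to $C_\omega\beta_\infty^2-|\gamma_\infty|^2/4$ as distributions. So (b) yields $\beta_j^2\to\beta_\infty^2$ as distributions, and thus $\beta_j\to\beta_\infty$ in $L^2_{\rm loc}(K)$. The last assertion follows from the Arzel\`a--Ascoli theorem. \qed

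\section{Conclusion}\label{s.con}

\subsection{Comparison with previous results}

Suppose that $k$ and $\dot\theta$ are bounded and have uniformly bounded variation on unit intervals. Then $\hat\sigma_\gamma(\delta)+\hat\sigma_\beta(\delta)=O(\delta)$, and Theorem~\ref{t.2}(iii) gives $\E(\eps)=O(\eps)$. For the curve made of circular arcs in \cite[Ex.~6.1]{KS}, this replaces $\eps^{1/3}$ by $\eps$.

For bounded, uniformly $\alpha$-H\"older data on $\R$, Theorem~\ref{t.2}(ii) gives $O(\eps^{2\alpha})$ if $\alpha<1/2$, $O(\eps|\log\eps|)$ if $\alpha=1/2$, and $O(\eps)$ if $\alpha>1/2$. By part (iii), the rate $\eps^{2\alpha}$ for $\alpha<1/2$ is exact for untwisted tubes with $\sigma_k(\delta)\asymp\delta^\alpha$.

\subsection{Optimality}

In the first two examples the tangent satisfies $T(s)\cdot T(0)\ge1/2$. Since the curvature is bounded, these tubes are embedded for small $\eps$.

\begin{example}[Failure of the usual limit]
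Let $I=\R$, $\theta=0$ and $k(s)=(\sin s^2,0)$. This is an analytic plane curve. The translates of $k$ tend to zero weakly but not strongly in $L^2(0,1)$, so $k$ is not tame. By Theorem~\ref{t.2}(iii), $\liminf_{\eps\to0}\E(\eps)>0$. Convergence also fails for the curve of \cite[Ex.~6.2]{KS}, which was left undecided there.

Even the spectrum may have the wrong limit. Take a straight tube with $C_\omega>0$ and $\dot\theta=\sin s^2$. As $\theta$ has a finite limit at $+\infty$, the spectrum of $-\Delta_D^{\Omega_\eps}-\eps^{-2}E_1$ starts at $0$ for every $\eps$. But $\inf\sigma(\Heff)>0$, because $\inf_x\int_x^{x+1}\dot\theta^2>0$.
\end{example}

\begin{example}[Bending and twisting defects can cancel]\label{e.cancel}
Let $I=\R$, $C_\omega>0$ and $\varphi(s):=c\sin(e^{s^2})$. Take $\beta=\varphi$ and $\gamma=(2C_\omega^{1/2}\varphi,0)$. The frame carrying the cross-section turns about a fixed axis by an angle proportional to $\int_0^s\varphi$. For small $c>0$, this gives the stated condition on $T$. As in the previous example, neither $\beta$ nor $\gamma$ is tame. We claim that nevertheless $\E(\eps)\to0$.

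Here $V_0=0$ and
\[
 V_\eps=\varphi\sum_n d_n\varphi_n,\qquad
 \varphi_n(s):=\int_0^\infty e^{-r}\varphi(s+\ell_nr)\,dr,\qquad d_n:=b_n^2-4C_\omega a_{n,1}^2 .
\]
By Lemma~\ref{l.sum}, $\sum|d_n|<\infty$ and $\sum d_n=0$. Put $s_\eps:=|\log\eps|^{1/2}$ and fix $\eta>0$.

On $|s|\le s_\eps-\eta/2$ we have $\eps|\varphi'|\to0$ uniformly. So each $\varphi_n-\varphi$ tends to zero uniformly on $|s|\le s_\eps-\eta$. The integral of $\varphi$ over any interval in $\{|s|\ge s_\eps\}$ is $O(\eps/s_\eps)$. So by the second mean value theorem, each $\varphi_n$ tends to zero uniformly on $|s|\ge s_\eps+\eta$. Thus $V_\eps\to0$ uniformly outside a set of measure $4\eta$. Hence $\langle V_\eps-V_0\rangle\to0$, and Theorem~\ref{t.2}(i) proves the claim. By Theorem~\ref{t.2}(iii), convergence is lost if either the bending or the twisting is removed.
\end{example}

\begin{example}[The order $\eps$ is optimal]
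Let $I=(0,1)$, $\theta=0$, $k=(1,0)$ and $\omega=(-2,-1)\times(0,1)$, so that $h\ge1+\eps$. For the trial function $h^{-1/2}\sin(\pi s)\J_1$, the Rayleigh quotient of \eqref{form} equals
\[
 \Big(\pi^2-\frac14\Big)\int_\omega h^{-2}\J_1^2\le\frac{\pi^2-\frac14}{(1+\eps)^2}.
\]
Here $V_\eps\ge V_0=-1/4$, so both one-dimensional operators are bounded below by $\pi^2-\frac14$. The term $\eps$ therefore cannot be improved in Theorem~\ref{t.1} or in the upper bounds of Theorem~\ref{t.2}.
\end{example}

Theorem~\ref{t.3} gives no rate. It also leaves out unbounded twisting of cross-sections that are rotationally invariant only up to a null set, such as a slit disc. Theorems~\ref{t.1} and~\ref{t.2} do cover these cross-sections.

\subsection{Two-dimensional waveguides}

The proofs of Theorems~\ref{t.1} and~\ref{t.2} apply unchanged to planar strips. One takes $\omega=(-1,1)$, $\beta=0$, and the signed curvature for $\gamma$. Computing $a_n$ and $m_n$ gives
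\[
 V_\eps(s)=-\frac{16}{\pi^2}\sum_{n\ \mathrm{even}}\frac{n^2}{(n^2-1)^3}\,\gamma(s)\int_0^\infty e^{-r}\gamma\Big(s+\frac{2\eps r}{\pi\sqrt{n^2-1}}\Big)dr .
\]
Hence the continuity hypothesis of \cite[Thm.~6.3]{KS} is both necessary and sufficient. For $I=\R$ we have $\E(\eps)+\eps\asymp\sigma_\gamma(\eps)^2+\eps$.

\end{document}
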